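# A one-page proof that balls have no Riesz basis of exponentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ortega-Cerdà and Wan proved independently that a ball in $\mathbb R^n$, $n\ge2$, has no Riesz basis of exponentials. We give a short, self-contained proof. A hypothetical basis defines one number $m\le1$, an infimum of approximation errors. We show that $m>0$ and that $m\le\rho m$ for some $\rho<1$. The same argument covers triangles and convex domains with $C^2$ boundary. More generally, it excludes every convex body whose boundary is not covered, up to a null set, by pairs of parallel facets.

## 1. Introduction

Write $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$ and $\|f\|_E=\|f\|_{L^2(E)}$. Let $\Omega\subset\mathbb R^n$ be nonempty, bounded and open, and let $\Lambda\subset\mathbb R^n$. The system $\{e_\lambda\}_{\lambda\in\Lambda}$ is a *Riesz basis* of $L^2(\Omega)$ if it is complete and there are constants $0<\alpha\le\beta<\infty$ such that
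$$
\alpha\sum|c_\lambda|^2\le\Big\|\sum c_\lambda e_\lambda\Big\|_\Omega^2\le\beta\sum|c_\lambda|^2
$$
for all finitely supported $(c_\lambda)$. Every function in $L^2(\Omega)$ then has an expansion with coefficients in $\ell^2(\Lambda)$.

**Theorem 1** (Ortega-Cerdà [4], Wan [5]). *For $n\ge2$, no ball of positive radius in $\mathbb R^n$ admits a Riesz basis of exponentials.*

### Previous work

Kozma, Nitzan and Olevskii [3] constructed a bounded subset of $\mathbb R$ with no exponential Riesz basis. They also showed that a basis for the disk could not have $\beta/\alpha$ close to $1$. In the positive direction, Debernardi and Lev [2] constructed bases for all centrally symmetric convex polytopes whose faces of every dimension are centrally symmetric.

Two proofs of Theorem 1 appeared in September 2026.

- **Ortega-Cerdà [4]** builds an invariant measure on the weak limits of translates of $\Lambda$. He transfers an estimate between projections to the resulting stationary Hilbert space, using Bochner measures and Fejér averages. He also treats triangles and convex domains with $C^2$ boundary.

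- **Wan [5]** gives the more elementary of the two proofs. He expands a small bump on each ball of a moving family. A variation bound gives finite nets of uniformly bounded size for the orbits of the Gram operators. He propagates these nets through an iteration to the inverse operators, and combines them with a quantitative overlap estimate for thin crescents. He also treats polytopes with an unpaired facet, shells, unions of balls, and products of these with other sets.

### What is new

The main contribution is the proof in Section 2. Both earlier proofs must control a whole family of operators as the ball moves. We replace that task by one infimum and one correction of a near-minimizer. There is no stationary space or spectral theory. There are also no Gram operators, variation bounds, nets or overlap estimates.

Apart from basic integration theory, we use one standard fact [1, Theorems 2.1 and 5.1]. All measures in this paper are positive Borel measures.

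> **Weak compactness.** A sequence of measures of bounded mass on a compact subset of $\mathbb R^n$ has a subsequence $\mu_k$ converging weakly to a finite measure $\mu$. Along it, $\limsup_k\mu_k(Z)\le\mu(Z)$ for every closed set $Z$.

The method also gives the following result, which is not stated in [4] or [5] as far as I know. A *facet* of a convex domain $\Omega$ is an $(n-1)$-dimensional intersection of $\overline\Omega$ with a supporting hyperplane. A facet is *paired* if another facet is parallel to it.

**Theorem 2.** *Let $\Omega\subset\mathbb R^n$, $n\ge2$, be nonempty, bounded, open and convex. If $\Omega$ admits a Riesz basis of exponentials, then almost every point of $\partial\Omega$, with respect to surface measure, lies in a paired facet.*

Theorem 2 contains the results of [4] on triangles and on convex domains with $C^2$ boundary. It is proved in Section 3, which is not needed for Theorem 1.

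Some ingredients are borrowed. Extending an expansion beyond the domain and sliding a ball across a small bump come from [3], and are used in [5]. Choosing a generic sphere through the origin by Tonelli's theorem appears, for a spectral measure, in [4, Section 6]. The damped correction is a relaxation step of the familiar kind, as in the frame algorithm.

### The idea

We try to approximate a tiny bump at the origin by exponential sums, on a neighbourhood of a ball whose boundary passes through the origin. Sliding the ball off the bump shows that the error cannot be small.

Sliding the ball over the bump lets us cancel a fraction $\tau$ of the error on that ball. The squared error falls by order $\tau$ inside the ball. It rises by only order $\tau^2$ in the thin shell outside, provided the old error has almost no mass in that shell. We ensure this by turning the ball slightly about the origin. So the error can always be reduced by a fixed factor, which is a contradiction.

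## 2. Proof of Theorem 1

By translation and dilation, we may assume that $\Omega$ is the open unit ball $B(0,1)$. Put $K=\overline{B(0,3)}$. Call an open set $U\subset K$ *admissible* if it contains $\overline{B(u,1)}$ for some unit vector $u$.

**Lemma 3.** *Let $U$ be admissible.*

**(a)** *The set $U$ contains $0$, and it contains a translate $W$ of $\Omega$ with $0\notin\overline W$.*

**(b)** *For every finite measure $\mu$ and every $\delta>0$, there are an admissible $U'\subset U$ and a translate $W\subset U$ of $\Omega$ such that $\mu(\overline{U'}\setminus W)<\delta^2$.*

*Proof.* The unit vectors $u$ with $\overline{B(u,1)}\subset U$ form a nonempty open subset of the unit sphere. For (a), take any of them and put $W=B((1+r)u,1)$ with $r>0$ small.

For fixed $x\ne0$, the unit vectors $u$ with $|x-u|=1$ lie in the hyperplane $2x\cdot u=|x|^2$. Since $n\ge2$, they have surface measure zero. By Tonelli's theorem,
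$$
\mu\{x\ne0:\ |x-u|=1\}=0
$$
for almost every unit vector $u$. Fix such a $u$ with $\overline{B(u,1)}\subset U$, and put
$$
U'=B(u,1+r),\qquad W=B((1-r)u,1).
$$
For small $r>0$ we have $0\in W\subset U'\subset U$ and
$$
\overline{U'}\setminus W\subset\{x\ne0:\ 1-r\le|x-u|\le1+r\}.
$$
The $\mu$-measure of the last set tends to $0$ as $r\downarrow0$. This proves (b). $\square$

Now suppose that $\{e_\lambda\}_{\lambda\in\Lambda}$ is a Riesz basis of $L^2(\Omega)$.

**Setup.** Translation multiplies each $e_\lambda$ by a constant of modulus one. So the system is a Riesz basis on every translate of $\Omega$, with the same bounds. Cover $K$ by $N$ translates of $\Omega$. For $c\in\ell^2(\Lambda)$, the series $F=\sum c_\lambda e_\lambda$ then converges in $L^2(K)$, and $\|F\|_K^2\le N\beta\sum|c_\lambda|^2$.

Let $V$ be the linear space of these sums, and let $C=\sqrt{N\beta/\alpha}$. For every translate $W\subset K$ of $\Omega$,
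$$
V|_W=L^2(W),\qquad\text{and}\qquad \|F\|_K\le C\|F\|_W\quad(F\in V).\tag{1}
$$

Choose $\varphi_k\in L^2(\mathbb R^n)$ of norm one, vanishing outside $B(0,1/k)$. Define
$$
d(U)=\liminf_{k\to\infty}\ \inf_{F\in V}\|\varphi_k-F\|_U,
\qquad
m=\inf_{U\text{ admissible}}d(U).
$$
Taking $F=0$ shows that $m\le d(U)\le1$ for every admissible $U$.

**Step 1: $m>0$.** Let $U$ be admissible, and take $W$ from Lemma 3(a). For large $k$, the function $\varphi_k$ vanishes on $W$ and outside $U$. By (1), every $F\in V$ then satisfies
$$
\|F\|_U\le C\|F\|_W=C\|\varphi_k-F\|_W\le C\|\varphi_k-F\|_U .
$$
Hence $1=\|\varphi_k\|_U\le(1+C)\|\varphi_k-F\|_U$. Therefore $m\ge1/(1+C)$.

**Step 2: $m=0$.** Let $U$ be admissible and let $\delta>0$. Along a subsequence of indices $k$, choose $F_k\in V$ so that the errors $R_k=\varphi_k-F_k$ satisfy $\|R_k\|_U\to d(U)$. Along a further subsequence, the measures $\mathbf 1_U|R_k|^2\,dx$ converge weakly to a finite measure $\mu$.

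Take $U'$ and $W$ from Lemma 3(b). Since $\overline{U'}\setminus W$ is closed and $U'\subset U$,
$$
\|R_k\|_{U'\setminus W}\le\delta
$$
for all large $k$ in the subsequence. By (1), there is $G_k\in V$ with $G_k=R_k$ on $W$ and $\|G_k\|_K\le C\|R_k\|_U$.

Put $\tau=1/(1+C^2)$, and replace $F_k$ by $F_k+\tau G_k\in V$. The new error $R_k-\tau G_k$ equals $(1-\tau)R_k$ on $W$. Splitting $U'$ into $U'\cap W$ and $U'\setminus W$ gives
$$
\|R_k-\tau G_k\|_{U'}^2\le(1-\tau)^2\|R_k\|_U^2+\big(\delta+\tau C\|R_k\|_U\big)^2 .
$$
Let $k\to\infty$ along the subsequence. Since $U'$ is admissible and $d(U')$ is a lower limit,
$$
m^2\le d(U')^2\le(1-\tau)^2d(U)^2+\big(\delta+\tau C\,d(U)\big)^2 .
$$
Let $\delta\to0$ in the resulting bound for $m^2$, and then take the infimum over $U$:
$$
m^2\le\big((1-\tau)^2+\tau^2C^2\big)\,m^2=\frac{C^2}{1+C^2}\,m^2 .
$$
Thus $m=0$. This contradicts Step 1 and proves Theorem 1. $\blacksquare$

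## 3. Other domains

After Lemma 3, the proof made no use of the shape of $\Omega$. It therefore shows the following.

> A nonempty bounded open set $\Omega$ has no exponential Riesz basis if some nonempty family of "admissible" open subsets of a compact set $K$ satisfies (a) and (b) of Lemma 3.

We give two sufficient conditions for this. For $w\in\mathbb R^n$, put
$$
D_w=\{y\in\overline\Omega:\ y+w/j\notin\Omega\text{ for infinitely many }j\in\mathbb N\}.
$$
This is a Borel subset of $\partial\Omega$.

**Proposition 4.** *Let $\Omega\subset\mathbb R^n$ be nonempty, bounded and open. Let $\nu$ be a nonzero finite measure supported on the boundary of $\overline\Omega$. Suppose that one of the following holds.*

**(A)** *$\nu(\partial\Omega-x)=0$ for every $x\ne0$.*

**(B)** *There is $w$ such that $\nu(D_w-x)=0$ for every $x\in\mathbb R^n$.*

*Then $\Omega$ admits no Riesz basis of exponentials.*

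Case (A) is the criterion of [4, Remark 6.4], without its hypothesis that $\partial\Omega$ has Lebesgue measure zero.

*Proof.* Let $K$ be a closed ball whose interior contains $\overline\Omega-\overline\Omega$. Call an open set $U\subset K$ admissible if it contains $\overline\Omega-p$ for some $p\in\operatorname{supp}\nu$. The interior of $K$ is admissible.

Fix an admissible $U$. The set $P=\{t:\overline\Omega-t\subset U\}$ is open and meets $\operatorname{supp}\nu$, so $\nu(P)>0$.

*Property (a).* The set $P$ contains a boundary point of $\overline\Omega$, so $0\in U$. Being open, $P$ also contains some $t\notin\overline\Omega$. Take $W=\Omega-t$.

*Property (b).* Let $\mu$ and $\delta$ be given. In case (A), Tonelli's theorem gives
$$
\int\mu\big((\partial\Omega-p)\setminus\{0\}\big)\,d\nu(p)=\int_{x\ne0}\nu(\partial\Omega-x)\,d\mu(x)=0 .
$$
Choose $p\in P\cap\operatorname{supp}\nu$ at which the left integrand vanishes, and choose points $t_j\in\Omega$ tending to $p$. In case (B), the same computation gives $p\in P\cap\operatorname{supp}\nu$ with $\mu(D_w-p)=0$, and we put $t_j=p+w/j$.

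In both cases, $\mu$-almost every $x\in\overline\Omega-p$ lies in $\Omega-t_j$ for all large $j$. By dominated convergence, we can fix $j$ so large that $W=\Omega-t_j$ satisfies
$$
W\subset U,\qquad \mu\big((\overline\Omega-p)\setminus W\big)<\delta^2 .
$$
Let $U'$ be the open $r$-neighbourhood of $\overline\Omega-p$. As $r\downarrow0$, its closure decreases to $\overline\Omega-p$. So for small $r$, the set $U'$ is admissible, lies in $U$, and satisfies $\mu(\overline{U'}\setminus W)<\delta^2$. $\square$

**Proof of Theorem 2.** Let $E$ be the set of boundary points that lie in no paired facet. There are at most countably many facets, so $E$ is Borel. Suppose that $E$ has positive surface measure. We verify (B).

The relatively open sets $\{y\in\partial\Omega:y+w\in\Omega\}$, $w\ne0$, cover the compact set $\partial\Omega$. So one of them meets $E$ in positive surface measure. Rotate so that the corresponding $w$ points in the positive direction of the last axis, and write
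$$
\Omega=\{(z,s):\ z\in\omega,\ f(z)<s<g(z)\}.
$$
Here $\omega\subset\mathbb R^{n-1}$ is open and convex, $f$ is convex, and $g$ is concave.

A boundary point $y$ with $y+w\in\Omega$ lies on the graph of $f$. Since $f$ is locally Lipschitz, the set
$$
A=\{z\in\omega:\ (z,f(z))\in E\}
$$
has positive Lebesgue measure. Let $\nu$ be the image of Lebesgue measure on $A$ under $z\mapsto(z,f(z))$. It is supported on $\partial\Omega$, which by convexity is also the boundary of $\overline\Omega$.

The set $D_w$ is contained in the union of $\partial\omega\times\mathbb R$ and the graph of $g$. Fix $x=(a,b)\in\mathbb R^{n-1}\times\mathbb R$, and suppose that $z\in A$ and $(z,f(z))+x\in D_w$. Then either $z\in\partial\omega-a$, or $z$ is a zero of the convex function
$$
h(z)=f(z)+b-g(z+a),\qquad z\in\omega\cap(\omega-a).
$$

In the second case, $z$ lies on the boundary of the convex set $\{h\le0\}$. Otherwise $h$ would have a local maximum at $z$, and by convexity would vanish near $z$. Then $f$ would be both convex and concave near $z$, hence affine there. Also $g$ would be affine near $z+a$, with the same gradient. So $(z,f(z))$ would lie in a paired facet, contrary to $z\in A$.

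Thus all such $z$ lie in the union of the boundaries of two convex subsets of $\mathbb R^{n-1}$, which is a null set. Hence $\nu(D_w-x)=0$ for every $x$. By Proposition 4, $\Omega$ has no Riesz basis of exponentials. $\blacksquare$

**Corollary 5.** *For $n\ge2$, none of the following nonempty bounded convex open sets admits a Riesz basis of exponentials:*

1. *triangles, simplices, and all polytopes with an unpaired facet* ([4, Section 7] in the plane; [5, Theorem 1.1(ii)]);
2. *domains with $C^2$ boundary* ([4, Corollary 8.1]);
3. *strictly convex domains, with no smoothness assumption.*

*Proof.* In case 1, the relative interior of an unpaired facet has positive surface measure and meets no other facet.

In case 2, take a boundary point farthest from a fixed interior point. An enclosing sphere touches the boundary there, so all principal curvatures are positive at that point. By continuity they are positive on a boundary neighbourhood of it. No point of this neighbourhood lies on a boundary segment, so none lies in a facet.

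In case 3 there are no facets. Theorem 2 applies in each case. $\square$

## References

[1] P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.

[2] A. Debernardi and N. Lev, *Riesz bases of exponentials for convex polytopes with symmetric faces*, J. Eur. Math. Soc. 24 (2022), 3017–3029.

[3] G. Kozma, S. Nitzan and A. Olevskii, *A set with no Riesz basis of exponentials*, Rev. Mat. Iberoam. 39 (2023), 2007–2016.

[4] J. Ortega-Cerdà, *There are no Riesz bases of exponentials in balls and triangles*, arXiv:2609.18426, version 2 (2026).

[5] Z. Wan, *Sets with no Riesz bases of exponentials*, arXiv:2609.16674 (2026).
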